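# Complete and stationary dark-state condensation in a rapidly shaken atom-cavity system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Bose gas in a lossy cavity, pumped by a phase-modulated standing wave, can condense completely in an excited dark state. The pump is detuned far from the cavity and shaken at a frequency that is switched around this detuning. We work in the weak-coupling limit and retain all momentum modes and all number fluctuations. Two shaking frequencies then transfer all but $O(\ln N)$ of the $N$ atoms, in a time whose scaling with $N$ is optimal. A suitable frequency sweep makes the dark condensate the unique steady state of its symmetry sector, with a depletion bounded by a power of $\ln N$. Both protocols exist for every cavity linewidth and every pump strength.

---

A photon that leaves an optical cavity makes the preceding scattering event irreversible. The pump detuning can therefore steer a quantum gas between momentum states [1], and sequences of detunings have been proposed for cooling towards the ground state [2]. Holding a gas in an excited state is harder, because the drive that fills this state can also lift atoms out of it.

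Dark states, which do not scatter collectively into the cavity, are natural targets. Skulte *et al.* [3] populated the dark state $\sin(ky)\cos(kz)$ by shaking the pump lattice of a recoil-resolved cavity. Their semiclassical simulations show full inversion within seven driving cycles, and their experiment shows partial inversion. Neither settles whether the condensate survives continued driving. Related dark states have been analyzed in three-level models, using mean-field theory and Gaussian fluctuations [4–6]. Such models omit the higher momentum modes, which may destabilize inverted states [7].

Condensation in excited modes has also been studied with bosonic rate equations. Examples are laser-induced condensation by pulse sequences [8], the mean-field theory of Bose selection [9,10], and its control by engineered reservoirs [11]. Bose selection picks a single mode if that mode gains atoms from every other one. In a cavity, most of the infinitely many modes are not coupled to the target at all, so this criterion is inconclusive. The rigorous results of Refs. [12,13] do not apply either. They require an explicit product steady state or a spontaneous hopping rate that vanishes as $N\to\infty$.

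In this Letter, we prove complete and stationary condensation in the dark state of Ref. [3]. We use the same untruncated Hamiltonian with a different shaking protocol. The results hold in the limits of rapid shaking and weak coupling, both of which we justify, and they involve no mean-field approximation. The proofs are given in the Supplemental Material.

We set $\hbar=k=\omega_{\rm rec}=1$ and consider $N$ bosons with wave functions that are $2\pi$-periodic in $y$ and $z$. The Hamiltonian is [3]

$$
\begin{aligned}
\hat H=\omega\hat a^\dagger\hat a+\int\hat\Psi^\dagger\Big[&-\nabla^2-\epsilon\cos^2(y+\phi)+U_0\hat a^\dagger\hat a\cos^2z\\
&-\sqrt{\epsilon|U_0|}\cos(y+\phi)\cos z\,(\hat a+\hat a^\dagger)\Big]\hat\Psi .
\end{aligned}\tag{1}
$$

Here $\epsilon$ is the pump strength, $U_0$ the light shift per atom, and $\omega$ the detuning of the cavity from the pump. Photon loss adds $\kappa(2\hat a\hat\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\hat\rho\})$ to the master equation. We choose

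$$
\phi(t)=f\sin\alpha(t),\qquad \alpha(t)=\omega t-\int_0^t\Delta(t')\,dt'. \tag{2}
$$

The offset $\Delta(t)$ is a staircase of period $T$, and $P$ denotes the distribution of its values over one period.

For large $\omega$, only one sideband of the pump scatters into the cavity. It couples through $X=\sin y\cos z$ with strength $G=\sqrt{\epsilon|U_0|}\,J_1(f)$. The atoms see an averaged lattice with Mathieu parameter $q=\epsilon J_0(2f)/4$. The symmetry sector of a homogeneous condensate is spanned by the modes $i=(m,\ell)$,

$$
\psi_i\propto \mathrm{ce}_m(y-\tfrac\pi2;q)\cos\ell z,\qquad E_i=a_m(q)+\ell^2, \tag{3}
$$

with $m,\ell\ge0$ and $m+\ell$ even. Here $\mathrm{ce}_m$ and $a_m$ are the even Mathieu functions and their characteristic values. All statements below refer to this sector.

The normal state is $0\equiv(0,0)$. The dark state is $D\equiv(1,1)$, the lattice-dressed form of $\sin y\cos z$, with excitation energy $\omega_D=1+a_1-a_0$. We take $0<q\le1$ and exclude a countable set of $q$ at which resonances occur. For any $\epsilon>0$, this is arranged by choosing $2f$ suitably below the first zero of $J_0$.

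Let the cavity be initially empty. At fixed $N$, we take $\omega\to\infty$ and then $U_0\to0$ with $1\ll T\ll G^{-2}$. The probabilities of the occupations $\{n_i\}$ converge, uniformly on bounded intervals of $G^2t$, to those of a Markov process. In this process an atom hops from $i$ to $j$ at the rate $R_{ij}n_i(1+n_j)$, where

$$
R_{ij}=G^2X_{ij}^2\,S(E_i-E_j),\qquad S(\nu)=\int\frac{2\kappa\,P(d\Delta)}{\kappa^2+(\nu-\Delta)^2}. \tag{4}
$$

We write $A_{ij}=R_{ij}-R_{ji}$ for the net rate. The scattering rate $\sum_jR_{ij}$ of a single atom is at most $r=2G^2/\kappa$.

A single shaking frequency cannot both prepare and hold the condensate. For $\Delta\ge0$ there is no collective transfer out of the normal state. For $\Delta<0$ the drive also amplifies the loss from $D$ to $(2,0)$. Whenever some $A_{Dj}$ is positive, every initial state obeys

$$
\frac1t\int_0^t\frac{\langle n_D\rangle}{N}\,dt'\le\frac{r}{r+A_{Dj}}\left[1+\frac1N+\frac{h(N)}{rNt}\right], \tag{5}
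$$

where $h(n)=\sum_{p=1}^n1/p\le1+\ln n$ for $n\ge1$, and $h(0)=0$. The averaged dark fraction is then bounded away from one for $t\gg\ln N/(rN)$. We therefore require

$$
A\equiv A_{0D}>0,\qquad A_{iD}\ge0\ \text{ for all } i,\qquad A_{i0}\ge0\ \text{ for } i\ne D. \tag{6}
$$

Next, we show that two frequencies meet these infinitely many conditions. Let $\Delta$ equal $\Delta_1>0$ for a fraction $P_1$ of the time and $-\Delta_2<0$ for the remaining fraction $P_2$, with

$$
\Delta_1^2=10+\kappa^2+2\beta,\qquad \Delta_2^2=10+\kappa^2+\beta,\qquad P_1\Delta_1=2P_2\Delta_2, \tag{7}
$$

and $\beta=\sqrt{2(1+\kappa^2)(9+\kappa^2)}$. Substitution into Eq. (4) gives

$$
S(\nu)-S(-\nu)=\frac{8\kappa P_2\Delta_2\,\nu\,(\nu^2-4)(\nu^2-16)}{\prod_{s=1,2}\left[(\nu^2-\Delta_s^2-\kappa^2)^2+4\kappa^2\nu^2\right]}. \tag{8}
$$

The net flow is thus uphill in energy exactly for transition frequencies between 2 and 4. This window contains $\omega_D$. All other transitions from $0$ or $D$ lead to higher modes and lie outside the window, so Eq. (6) holds. The edges of the window do not depend on $\kappa$, which makes recoil resolution unnecessary. For the linewidth $\kappa=1$ of Ref. [3], Eq. (7) gives $\Delta_1\approx4.86$, $\Delta_2\approx4.16$ and $P_1\approx0.63$.

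**Theorem 1.** *Assume Eq. (6), and let all atoms start in the normal state. Fix $0<\eta<1$ and put $\gamma=\eta A/(16r)$. For $N\ge1/(4\gamma)$ and all $t\ge0$,*

$$
1-\frac{\langle n_D\rangle}{N}\le\frac{rt}{\gamma}+\exp\!\Big\{-\gamma\big[(1-\eta)ANt-2h(N)\big]\Big\}. \tag{9}
$$

The dark fraction therefore approaches one within a time $(2+o(1))\ln N/(AN)$. At $t_*=(2+1/\gamma)h(N)/[(1-\eta)AN]$, the mean number of atoms outside $D$ is $O(\ln N)$. The largest eigenvalue of the one-body density matrix is at least $\langle n_D\rangle$, so this is complete condensation in the sense of Penrose and Onsager.

No choice of $P$ improves the scaling of the transfer time. Equation (4) implies $d\langle n_D\rangle/dt\le rN(1+\langle n_D\rangle)$, so filling $D$ with half of the atoms takes at least $\ln(N/2)/(rN)$.

Finally, we turn to the steady state. Theorem 1 protects the condensate for $t\ll\gamma/r$, a scale that exceeds $t_*$ by a factor of order $N/\ln N$. At later times, spontaneously scattered atoms could accumulate in modes that are not coupled to $D$, or escape to high momenta. Both processes can be prevented by sweeping $\Delta$ over a continuous distribution.

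**Theorem 2.** *For every $\kappa>0$ and every allowed $q$, there is a probability density $P$, independent of $N$, that satisfies Eq. (6) and has the following properties. For each $N\ge3$, the process (4) has a unique stationary distribution, which is approached from every initial distribution. In it,*

$$
N-\langle n_D\rangle\le C\ln^{11}N, \tag{10}
$$

*with $C$ independent of $N$. If the atoms start in the normal state, the time average of $N-\langle n_D\rangle$ over $[t_*,t]$ is $O(\sqrt N\ln^4N)$, uniformly in $t>t_*$.*

The sweep is designed so that, for each mode $j$ coupled to $D$, the ratio $R_{jk}/R_{kj}$ is largest for $k=D$. Competing modes then cannot drain $j$ below the occupation at which it replenishes the dark state. No initial condensate is needed. The final state is dark in the collective sense: each hop scatters one photon, and the hopping rate per atom is at most $r[1+2(N-n_D)]$. Collective scattering would make this rate proportional to $N$.

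Both theorems carry over to Eq. (1) through the limits stated above. A continuous $P$ can be approximated by a staircase so that $S$ changes by a uniformly small amount. Hence, for any $N$ and any bounded interval of $G^2t$, there are finite parameters for which the full master equation reproduces $\langle n_D\rangle$ to any desired accuracy.

The constants are not optimized, and Eq. (10) is an asymptotic statement that gives no useful estimate at $N\sim10^4$. We have not shown that the weak-coupling limit is uniform in $N$ or in time, and we make no claim about the slowly shaken, strongly coupled regime of the experiment. As in the model of Ref. [3], collisions, the trap and atom loss are omitted.

In conclusion, rapid shaking turns the dark state of the untruncated atom-cavity model into a complete condensate. At weak coupling, two shaking frequencies are necessary and sufficient to prepare it and to hold it beyond the collective time scale. A frequency sweep makes it the globally attracting steady state of its symmetry sector.

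### References

1. M. Wolke, J. Klinner, H. Keßler, and A. Hemmerich, Science **337**, 75 (2012); H. Keßler, J. Klinder, M. Wolke, and A. Hemmerich, arXiv:1407.4954.
2. R. M. Sandner, W. Niedenzu, and H. Ritsch, arXiv:1308.3125.
3. J. Skulte, P. Kongkhambut, S. Rao, L. Mathey, H. Keßler, A. Hemmerich, and J. G. Cosme, arXiv:2209.03342.
4. R. Lin *et al.*, Phys. Rev. Lett. **128**, 153601 (2022).
5. J. Fan and S. Jia, arXiv:2211.07293.
6. P. Haffner, R. Mattes, S. Slama, I. Lesanovsky, and F. Carollo, arXiv:2612.19265.
7. M. J. Bhaseen, J. Mayoh, B. D. Simons, and J. Keeling, Phys. Rev. A **85**, 013817 (2012).
8. L. Santos, M. Lewenstein, J. I. Cirac, and Y. Castin, arXiv:quant-ph/9812025.
9. D. Vorberg, W. Wustmann, R. Ketzmerick, and A. Eckardt, Phys. Rev. Lett. **111**, 240405 (2013).
10. J. Knebel, M. F. Weber, T. Krüger, and E. Frey, Nat. Commun. **6**, 6977 (2015).
11. F. Petiziol and A. Eckardt, arXiv:2311.02170.
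12. S. Grosskinsky, F. Redig, and K. Vafayi, arXiv:1009.2799.
13. S. Kim and I. Seo, arXiv:2007.05202.
14. *NIST Digital Library of Mathematical Functions*, Chap. 28.
15. E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
16. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).
17. S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

---

# Supplemental Material

The symbols $c$ and $C$ denote positive constants that may change from line to line. They may depend on $q$, $\kappa$ and $P$, but not on $N$ or $t$. In Sec. II alone, $N$ is fixed and error terms may depend on it. A pair of modes with $X_{ij}\ne0$ is called an *edge*, and $|E_i-E_j|$ is its *frequency*.

## I. Modes of the averaged lattice

### A. Energies

The $a_m$ are the eigenvalues of $-\partial_y^2+2q\cos2y$ on even periodic functions. They are simple, increasing in $m$ and analytic in $q$. For $0<q\le1$ they obey $|a_m-m^2|\le2$.

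In the cosine basis the operator splits into two tridiagonal blocks. The odd block has diagonal $1+q,9,25,\dots$ and off-diagonal entries $q$. Without its first row and column it is bounded below by 8. Interlacing gives $a_3\ge8$, and eliminating this part gives $1+q-q^2/6\le a_1\le1+q$.

The even block has diagonal $0,4,16,\dots$ and off-diagonal entries $\sqrt2q,q,q,\dots$. Eliminating all but two rows shows that $a_0$ and $a_2$ solve $a(a-4+\theta)=2q^2$, with $0\le\theta(a)\le q^2/9$. Hence $-1<a_0<0$ and $4<a_2<4+q^2/2$. It follows that

$$
\begin{gathered}
2<\omega_D<4,\qquad 0<E_{(0,2)}-E_D<2,\qquad 1<E_{(2,0)}-E_D<2,\\
5<E_{(2,2)}-E_D<6,\qquad E_{(m,\ell)}-E_D\ge11\quad(m\ge4).
\end{gathered}\tag{S1}
$$

Moreover, $E_{(2,2)}<8.5$, while every mode $k\ne D$ with odd $\ell$ has $E_k\ge9$. These bounds verify the statements made after Eq. (8). They also show, together with $|a_m-m^2|\le2$, that $(|m-1|,|\ell-1|)$ lies below $(m,\ell)$ for every $(m,\ell)\ne0$.

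### B. Matrix elements

We have $X_{ij}=x_{mm'}z_{\ell\ell'}$, where $x_{mm'}$ is the matrix element of $\cos y$ between normalized Mathieu functions. The factor $z_{\ell\ell'}$ equals $1/2$ or $1/\sqrt2$ for $|\ell-\ell'|=1$ and vanishes otherwise.

For odd $m-m'$, the factor $x_{mm'}$ never vanishes (compare Sec. 28.28 of Ref. [14]). To see this, put $U=2q\cos2y$. The product $\Pi=\mathrm{ce}_m\mathrm{ce}_{m'}$ satisfies

$$
\Pi''''+2(a_m+a_{m'})\Pi''+(a_m-a_{m'})^2\Pi=4U\Pi''+6U'\Pi'+2U''\Pi .
$$

It contains only odd harmonics, with Fourier coefficients $\Pi_p=\Pi_{-p}$ that obey

$$
\big[p^4-2(a_m+a_{m'})p^2+(a_m-a_{m'})^2\big]\Pi_p=-4qp\big[(p-1)\Pi_{p-2}+(p+1)\Pi_{p+2}\big].
$$

If $x_{mm'}\propto\Pi_1$ were zero, this recurrence would force $\Pi\equiv0$, which is impossible.

The cosine coefficients of $\mathrm{ce}_m$ obey $(a_m-p^2)c_p=q(c_{p-2}+c_{p+2})$, with the modifications for $p\le2$ given above. For $|p-m|\ge6$ this yields $|c_p|\le e^{-2}\max|c_{p\pm2}|$. Iterating, and then using the recurrence once more, gives $|c_p|\le Ce^{-|p-m|}/(1+m)$ for $p\neq m$. Therefore $a_m-m^2\to0$ and $|x_{m,m+1}|\to1/2$.

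For $d=|m-m'|\ge3$, the same bound gives $|x_{mm'}|\le Cd\,e^{-d}/[1+\min(m,m')]$. With $M=\max(m,m')$, every edge thus satisfies

$$
X_{ij}^2\ge c\quad(d=1),\qquad X_{ij}^2\le Ce^{-d}/M^2\quad(d\ge3). \tag{S2}
$$

### C. Absence of resonances

For all but countably many $q$, the following two statements hold.

* (i) Different oriented edges have different energy changes. In particular, no frequency is zero.
* (ii) $\omega_D$ is isolated in the set of frequencies.

We use the large-$q$ expansion (Eq. 28.8.1 of Ref. [14]), with $s=2m+1$:

$$
a_m=-2q+2s\sqrt q-\frac{s^2+1}{8}-\frac{s^3+3s}{128\sqrt q}+O(1/q).
$$

If $a_{m_1}+a_{m_2}-a_{m_3}-a_{m_4}$ is constant in $q$, then $s_1+s_2=s_3+s_4$ and $s_1^3+s_2^3=s_3^3+s_4^3$. This forces $\{m_1,m_2\}=\{m_3,m_4\}$. Two oriented edges whose energy changes agree for all $q$ therefore share $m$ and $m'$. They then share $\ell'^2-\ell^2$, and so they coincide. Statement (i) follows by analyticity.

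Since $a_m-m^2\to0$, the frequencies can accumulate only in $\mathbb Z$ or in one of the sets $\pm a_m+\mathbb Z$. The expansion shows that $\omega_D$ and all $\omega_D\pm a_m$ are nonconstant. This proves (ii).

## II. Rapid-shaking and weak-coupling limits

### A. Large $\omega$ limit

We pass to the frame $\hat a\to\hat ae^{-i\alpha(t)}$, in which $\omega\hat a^\dagger\hat a$ becomes $\Delta(t)\hat a^\dagger\hat a$. We expand the density matrix in a Dyson series in the two terms that contain $\phi$. The remaining evolution is independent of $\omega$, contracts the trace norm and creates no photons. For an initially empty cavity, the term of order $p$ is therefore bounded by $(\mathrm{const}\cdot t)^p/\sqrt{p!}$, uniformly in $\omega$.

In each term, we expand the perturbation in its absolutely convergent Fourier series in $\alpha$. By the Riemann–Lebesgue lemma, only the zeroth harmonics survive as $\omega\to\infty$. They are

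$$
\overline{\cos^2(y+f\sin\alpha)}=\tfrac12+\tfrac12J_0(2f)\cos2y,\qquad
\overline{e^{-i\alpha}\cos(y+f\sin\alpha)}=iJ_1(f)\sin y .
$$

After a constant phase is absorbed in $\hat a$, the limiting Hamiltonian is

$$
\Delta(t)\hat a^\dagger\hat a+\hat H_{\rm at}+G(\hat a+\hat a^\dagger)\hat X+U_0\hat a^\dagger\hat a\int\hat\Psi^\dagger\cos^2\!z\,\hat\Psi , \tag{S3}
$$

where $\hat H_{\rm at}=\sum_iE_i\hat n_i$ and $\hat X=\int\hat\Psi^\dagger X\hat\Psi$. It preserves the sector (3). We have $\|\hat X\|\le N$ and $U_0=O(G^2)$.

### B. Small $U_0$ limit

This is a weak-coupling limit in the sense of Davies [15], which we verify with perturbed test functions [16]. By the Cauchy–Schwarz inequality, the moments $\mu_p=\langle\hat a^{\dagger p}\hat a^p\rangle$ obey

$$
\dot\mu_p\le-2p\kappa\mu_p+2pGN\sqrt{\mu_p\mu_{p-1}} .
$$

Hence $\mu_p\le(GN/\kappa)^{2p}$ at all times.

Let $\hat F$ project onto one atomic Fock state. On a step of constant $\Delta$, define

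$$
\hat B=i\int_0^\infty ds\,e^{-(\kappa+i\Delta)s}\,\big[e^{i\hat H_{\rm at}s}\hat Xe^{-i\hat H_{\rm at}s},\hat F\big].
$$

This operator satisfies $(\kappa+i\Delta)\hat B-i[\hat H_{\rm at},\hat B]=i[\hat X,\hat F]$, which cancels the terms of order $G$ in the next equation. Normal ordering and the moment bounds then give

$$
\frac{d}{dt}\big\langle\hat F+G(\hat a\hat B+\hat a^\dagger\hat B^\dagger)\big\rangle=G^2\langle\hat K\rangle+O(G^4),\qquad \hat K=i(\hat X\hat B^\dagger-\hat B\hat X). \tag{S4}
$$

The diagonal elements of $G^2\hat K$ in the Fock basis are

$$
\mathcal GF(\mathbf n)=\sum_{i,j}R_{ij}\,n_i(1+n_j)\big[F(\mathbf n-\mathbf e_i+\mathbf e_j)-F(\mathbf n)\big], \tag{S5}
$$

with the rates (4) evaluated at the current $\Delta$.

The off-diagonal elements of $\hat K$ connect Fock states that differ by two hops. By Sec. I C, such states have different energies. Each corresponding coherence oscillates at a nonzero frequency, up to terms $O(G^2)$ in its equation of motion, so its integral over one step is $O(1)$. A bounded interval of $G^2t$ contains $O(1/(G^2T))$ steps. Each coherence therefore contributes $O(1/T)$ to the integral of Eq. (S4). Since $\hat K$ has finite rank, it is a norm limit of its finite truncations in the Fock basis, and its whole off-diagonal part drops out. The boundary terms involving $\hat B$ are $O(G^2)$ per step and vanish as well.

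Each probability changes by $O(G^2T)$ during one period, so the rates may be averaged over $P$. The probabilities are equicontinuous in $G^2t$, and every limit point solves the forward equation of $\mathcal G$. The total jump rate is at most $rN(N+1)$, so this equation has a unique summable solution, which is normalized. This proves convergence in total variation. The same bound shows that $\mathcal G$ depends continuously on $S$ in the supremum norm, which justifies replacing a sweep by a staircase.

## III. Transfer into the dark state

The logarithm of an occupation is the natural Lyapunov function of the mean-field problem [10]. At finite $N$ we use the harmonic number $h$, whose increments cancel the Bose factors:

$$
\mathcal Gh(n_i)=\sum_kR_{ki}n_k-\mathbb 1_{n_i>0}\sum_kR_{ik}(1+n_k)\ \ge\ \sum_kA_{ki}n_k-r. \tag{S6}
$$

We also use $1-n/N\le h(N)-h(n)$.

If $A_{Dj}>0$, then $\mathcal Gh(n_j)\ge A_{Dj}n_D-r(N-n_D)-r$. Integrating this inequality gives Eq. (5). For a constant $\Delta\ge0$, all $A_{k0}$ are nonnegative, and Eq. (S6) gives $1-\langle n_0\rangle/N\le rt$. This is the absence of collective transfer stated in the main text.

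We now prove Theorem 1. Let $n_*=n_0+n_D$, which is unchanged by hops between $0$ and $D$. For $i\in\{0,D\}$ and $n_*>0$, we have $(1+n_i)/(1+n_*)\ge n_i/n_*$. Equation (6) then gives

$$
\mathcal Gh(n_*)\ge\sum_{i=0,D}\frac{n_i}{n_*}\Big(\sum_{k\ne0,D}A_{ki}n_k-r\Big)\ge-r .
$$

The bound $-r$ is trivial for $n_*=0$. Likewise, $\mathcal Gh(n_D)\ge An_0-r$.

Let $\tau_0$ be the first time at which $n_0=0$. Define $Z=h(N)-h(n_*)$ up to $\tau_0$, and $Z=h(N)-h(n_D)$ afterwards. The two definitions agree at $\tau_0$. Thus $Z\ge0$, $Z(0)=0$, and $Z-rt$ is a supermartingale. It follows that

$$
1-\frac{\langle n_D\rangle}N\le rt+\Pr(\tau_0>t),\qquad \Pr\Big(\sup_{t'\le t}Z>2\gamma\Big)\le\frac{rt}{2\gamma}. \tag{S7}
$$

Let $\tau_1$ be the earlier of $\tau_0$ and the first time at which $Z>2\gamma$. Before $\tau_1$ we have $n_0>0$ and $N-n_*\le2\gamma N$. For $\Phi=h(n_D)-h(n_0)$, Eq. (S6) and $A\le r$ then give

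$$
\mathcal G\Phi\ge An_*-r(N-n_*)-r\ge AN-4\gamma rN-r\ge(1-\eta/2)AN .
$$

For any mode $i$, the squared jumps of $h(n_i)$, weighted by their rates, sum to at most $2rN$. The corresponding sum for $\Phi$ is at most $8rN$, and the jumps of $\gamma\Phi$ are smaller than one. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain, before $\tau_1$,

$$
\mathcal Ge^{-\gamma\Phi}\le\big[-\gamma(1-\eta/2)AN+8\gamma^2rN\big]e^{-\gamma\Phi}=-\gamma(1-\eta)AN\,e^{-\gamma\Phi}.
$$

Since $|\Phi|\le h(N)$, optional stopping yields

$$
\Pr(\tau_1>t)\le\exp\{-\gamma[(1-\eta)ANt-2h(N)]\}.
$$

Combining this with Eq. (S7) and $1+1/(2\gamma)\le1/\gamma$ proves Eq. (9). ∎

## IV. Construction of the frequency sweep

From here on, time is measured in units of $G^{-2}$. By Sec. I C, we can choose $2<\nu_-<\omega_D<\nu_+<4$ such that $[\nu_-,\nu_+]$ contains the frequency of only one edge, namely $\{0,D\}$. We prescribe

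$$
S(\nu)=\frac{\mathcal N\,e^{b(\nu)/2}}{(\Lambda^2+\nu^2)^{3/4}},\qquad
b(\nu)=\frac12\operatorname{arsinh}\!\Big(\frac\nu\Lambda\Big)\frac{(\nu^2-\nu_-^2)(\nu^2-\nu_+^2)}{(\Lambda^2+\nu^2)^2}, \tag{S8}
$$

where $\Lambda\ge5$ and $\mathcal N$ is fixed by $\int S\,d\nu=2\pi$. As $\nu\to+\infty$,

$$
S(\nu)\asymp\nu^{-5/4},\qquad S(-\nu)\asymp\nu^{-7/4}. \tag{S9}
$$

We first show that a sweep produces this spectrum. Let $\mathcal L_\kappa(\nu)=\kappa/[\pi(\kappa^2+\nu^2)]$, and set

$$
P(\Delta)=\frac1{2\pi}\Big[2\operatorname{Re}S(\Delta+i\kappa)-(\mathcal L_\kappa*S)(\Delta)\Big]. \tag{S10}
$$

In Fourier space, the bracket multiplies $S$ by $2\cosh\kappa t-e^{-\kappa|t|}=e^{\kappa|t|}$. Hence $S=2\pi\mathcal L_\kappa*P$, as required by Eq. (4), and $\int P=1$.

It remains to check that $P>0$ when $\delta=\kappa/\Lambda$ is small. In the variable $x=\nu/\Lambda$, the function $\ln S$ is analytic for $|\operatorname{Im}x|\le1/2$, with a derivative bounded uniformly in $\Lambda$. The first term in the bracket is therefore $2S[1+O(\delta)]$. In the convolution, we split the shifts $x'$ into three ranges.

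* The range $|x'|\le\sqrt\delta$ contributes at most $S[1+O(\sqrt\delta)]$.
* For $\sqrt\delta<|x'|\le(1+|x|)/2$, the shifted function is bounded by a fixed multiple of $S$. The Lorentzian has weight $O(\sqrt\delta)$ there.
* For larger $|x'|$, the Lorentzian is $O(\delta)/(1+|x|)^2$. This range contributes $O(\delta)S$, because $S$ is integrable and both of its tails are heavier than $x^{-2}$.

Thus $2\pi P\ge S[1-O(\sqrt\delta)]>0$ for large $\Lambda$. We fix such a $\Lambda$.

The rates obey $R_{jk}/R_{kj}=e^{b(E_j-E_k)}$. The net flow is therefore downhill on every edge except $\{0,D\}$, and Eq. (6) holds. Let $J$ be the set of neighbors of $D$, that is, the modes with $\ell\in\{0,2\}$. We claim that

$$
\zeta_j\equiv\frac{R_{Dj}}{R_{jD}}\le\bar\zeta<1,\qquad R_{kj}\ge\zeta_jR_{jk}\qquad\text{for all }j\in J\text{ and all }k. \tag{S11}
$$

The first inequality holds because $b(E_j-E_D)$ is positive and tends to infinity with $E_j$. The second is equivalent to $b(E_j-E_k)\le b(E_j-E_D)$ for all neighbors $k$ of $j$.

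If $j$ has $m\le2$, all its neighbors $k\ne D$ lie above it, so the left-hand side is negative. If $j$ has $m\ge4$, then $\nu=E_j-E_D\ge11$ and $\nu'=E_j-E_k\le\nu$. There are three cases.

* For $\nu'<0$, we have $b(\nu')<0$.
* For $\nu'>\nu_+$, the function $b$ is increasing.
* For $0<\nu'<\nu_-$, both factors $|\nu'^2-\nu_\pm^2|/(\Lambda^2+\nu'^2)$ are at most $16/\Lambda^2$. At $\nu$, they are at least $105/(\Lambda^2+121)\ge16/\Lambda^2$.

This proves Eq. (S11).

## V. Confinement in momentum space

We construct weights with $v_D=0$ and $0\le v_i\le C(1+u_i)^4$, where $u_i=m+\ell$, that have three properties.

* (a) $A_{ik}(v_i-v_k)\ge0$ on every edge.
* (b) The drift $\sum_kR_{ik}(v_k-v_i)$ is at most $-1$ for $i\ne D$, and tends to $-\infty$ as $u_i\to\infty$.
* (c) $R_{ik}\le CA_{ik}(v_i-v_k)$ whenever $k\ne D$ has $\ell\in\{1,3\}$.

The energy itself is unsuitable, because low-frequency hops heat the atoms near the diagonal $m=\ell$. We flatten it there by setting

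$$
w_i=\max\{E_i+C_0,\ \tfrac59u_i^2\}.
$$

A mode is called *flat* if the second entry is larger. In that case $2(2m-\ell)(2\ell-m)>9(C_0-2)$. For large $C_0$, flat modes therefore have $\ell<2m$, $m<2\ell$ and $m,\ell\ge7$.

*Monotonicity.* Consider an edge from $i=(m,\ell)$ to $k=(m',\ell')$ with $\nu=E_k-E_i>0$. We claim that $w_k\ge w_i$. This is clear if $i$ is not flat or if $u_k\ge u_i$. Otherwise, $\nu>0$ requires $\ell'=\ell+1$ and $m'\le m-3$. Then $\nu\le2\ell-6m+14<0$, a contradiction.

*Drift of $w^2$.* Let $u=u_i$ be large. The hop to $(|m-1|,|\ell-1|)$ has frequency $2u+O(1)$ and lowers $w$ by at least $u$. By Eqs. (S2) and (S9), it contributes at most $-cu^{-5/4}u^3=-cu^{7/4}$. All other downhill hops contribute nonpositive amounts.

For uphill hops, with $d$ and $M$ as in Eq. (S2), we have $w_k-w_i\le Cd^2u$ and $w_k+w_i\le Cd^2u^2$. They fall into four classes.

1. If $\nu\ge u/10$, then $S(-\nu)\le Cu^{-7/4}$. These hops contribute $O(u^{5/4})$ in total.
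2. If $\nu<u/10$ and $d=1$, the step is $\pm(1,-1)$ and $|m-\ell|\le u/20+3$. Both ends are flat and have the same $u$, so the contribution is zero.
3. If $\nu<u/10$, $d\ge3$ and $k$ is flat, then $\ell\le2m'$ and hence $M\ge u/3$. By Eq. (S2), the total is $O(u)$.
4. If $\nu<u/10$, $d\ge3$ and $k$ is not flat, then $S(-\nu)(w_k-w_i)\le\nu S(-\nu)\le C$. Also $M^2>u$, since otherwise $\nu\ge u-2\sqrt u-5$. The total is again $O(u)$.

The drift of $w^2$ is thus at most $-cu^{7/4}$ outside a finite set of modes.

*Low modes.* Start from $v_i=w_i^2$ for $i\ne D$ and $v_D=0$. Property (a) holds, since every edge at $D$ carries a net flow into $D$. Only finitely many modes violate (b).

Let $i$ be the highest of them, and let $\chi$ be the indicator function of $\{k\ne D:E_k\ge E_i\}$. Adding a positive multiple of $\chi$ to $v$ preserves (a) and does not raise the drift on the support of $\chi$. It strictly lowers the drift at $i$, because $i$ is adjacent to $D$ or to a lower mode. A large multiple therefore establishes (b) at $i$. Proceeding downwards in energy, we obtain (b) everywhere after finitely many steps.

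The edges in (c) have no flat end, and only finitely many of them have a frequency below any given bound. On these edges, $|v_i-v_k|$ and $|b(E_i-E_k)|$ are therefore bounded away from zero. This gives (c).

## VI. Steady state of the many-body system

Let $Y=N-n_D$ and $V=\sum_iv_in_i$. Let $Q\ge0$ be the sum of $A_{ik}(v_i-v_k)n_in_k$ over all edges that do not contain $D$. Properties (a) and (b) give

$$
\mathcal GV\le-Y-Q+\sum_{j\in J}v_jI_j,\qquad I_j=R_{jD}\,n_D\big[\zeta_j(1+n_j)-n_j\big]. \tag{S12}
$$

Here $I_j\le NR_{Dj}$ is the net current from $D$ to $j$. If we keep the full drift from (b), we find $\mathcal GV\le-1$ outside a finite set of configurations. The process is irreducible and has bounded rates. By Foster's criterion [17], it then has a unique stationary distribution, to which every initial distribution converges in total variation.

The currents $I_j$ can be of order $N$, so Eq. (S12) does not yet imply condensation. We cancel them by adding bounded terms to $V$.

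### A. Cancellation of one current

Fix $j\in J$, and write $\zeta=\zeta_j$. Define a nondecreasing function $g_j$ by $g_j(0)=0$ and

$$
g_j(n+1)-g_j(n)=1-\frac{\theta_n}{n+1},\qquad \theta_n=\min\{n+1,\ \zeta^{-n}/N\},\qquad\theta_{-1}=0 .
$$

By Eq. (S11), there is an integer $L\le C\ln N$, independent of $j$, such that $g_j$ is constant for $n\ge L$. In particular, $0\le g_j\le L$.

We need the inequality $\zeta\theta_n-\theta_{n-1}\le1/N$. It is immediate for $n=0$ and whenever $\theta_{n-1}=\zeta^{1-n}/N$. In the remaining case $1\le n\le\zeta^{1-n}/N$, and it suffices to show $\zeta(n+1)\le n$. If this failed, we would have $\zeta^{1-n}<e$ and hence $n<e/N<1$.

Put $d_j=\sum_kR_{jk}n_k$. By Eq. (S11), atoms enter $j$ at a rate of at least $\zeta d_j(1+n_j)$. They leave at a rate of at most $(d_j+r)n_j$. Therefore

$$
\mathcal Gg_j(n_j)\ge d_j\big[\zeta(1+n_j)-n_j-1/N\big]-rL .
$$

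For a constant $K>0$ to be chosen below, define

$$
p_j=\frac{R_{jD}\,n_D}{d_j+K}\in[0,1].
$$

We have $p_jd_j=R_{jD}n_D-Kp_j\le rN$ and $\zeta(1+n_j)-n_j\le1$. It follows that

$$
p_j\,\mathcal Gg_j\ge I_j-K-r(1+L). \tag{S13}
$$

The difference $\mathcal G(p_jg_j)-p_j\mathcal Gg_j$ is a sum over hops. Each term is the product of the rate, the change of $p_j$, and the value of $g_j$ after the hop. Only two kinds of hop lower $p_j$.

* An atom leaves $D$, which lowers $p_j$ by at most $1/n_D$. These hops contribute at least $-L\sum_iR_{Di}(1+n_i)$.
* An atom enters a neighbor $k\ne D$ of $j$, which lowers $p_j$ by at most $r/K$. Such modes have $\ell\in\{1,3\}$. By (c), the total rate of these hops is at most $rY+CQ$.

Equation (S11) gives $R_{Di}\le C_1A_{iD}$ with $C_1=\bar\zeta/(1-\bar\zeta)$. Equation (S6) then implies

$$
\sum_iR_{Di}(1+n_i)\le C_1\,\mathcal Gh(n_D)+C .
$$

Combining these estimates with Eq. (S13), we obtain, with constants independent of $j$,

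$$
I_j\le\mathcal G\big[p_jg_j+C_1Lh(n_D)\big]+K+CL+\frac{C_2L}{K}(Y+Q). \tag{S14}
$$

### B. Proof of Theorem 2

Let $J'$ contain the modes of $J$ with $m\le C_3\ln N$. By Eq. (S2), we can choose $C_3$ such that $N\sum_{j\in J\setminus J'}v_jR_{Dj}\le1$. Put

$$
\sigma=\sum_{j\in J'}v_j\le C\ln^5N,\qquad K=2C_2\sigma L,
$$

and define

$$
W=V-\sum_{j\in J'}v_j\big[p_jg_j+C_1Lh(n_D)\big].
$$

Then $-C\ln^7N\le W\le V$. Equations (S12) and (S14) give, in every configuration,

$$
\mathcal GW\le-\tfrac12(Y+Q)+\sigma(K+CL)+1\le-\tfrac12Y+C\ln^{11}N .
$$

We apply Dynkin's formula up to the exit time from a finite set of configurations and then enlarge this set. Since $W$ is bounded below, we obtain

$$
\frac1t\int_0^t\langle Y\rangle\,dt'\le C\ln^{11}N+\frac{2\langle V\rangle_{0}+C\ln^7N}{t}. \tag{S15}
$$

Starting from any fixed configuration and letting $t\to\infty$ proves Eq. (10).

For the last statement, let all atoms start in the normal state, and put $V'=\sum_i\max\{v_i-v_0,0\}\,n_i$. Its weights satisfy (a), and their drift is bounded above. Thus $V'$ vanishes initially and $\mathcal GV'\le CN$. Since $V\le V'+v_0Y$, Theorem 1 gives $\langle V\rangle\le C\ln N$ at time $t_*$.

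We now apply Eq. (S15) from $t_*$ onwards and compare it with Eq. (9). The average of $\langle Y\rangle$ over $[t_*,t_*+\tau]$ is at most

$$
C\min\Big\{\ln N+N\tau,\ \ \ln^{11}N+\frac{\ln^7N}{\tau}\Big\}.
$$

Using the first entry for $\tau\le N^{-1/2}\ln^{7/2}N$ and the second otherwise gives $O(\sqrt N\ln^4N)$, uniformly in $\tau$. ∎
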